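\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qnom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{An Elementary Construction of Asymptotically Optimal Grassmannian Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackburn and Etzion showed that the packing bound for codes in the
Grassmannian $\cG_q(n,k)$, and the covering bound for $q$-covering
designs, are asymptotically tight when $n$ grows and the other
parameters are fixed. Their argument rests on a probabilistic theorem
about nearly perfect matchings in hypergraphs. We give a short
constructive proof that needs only subspace polynomials and Lagrange
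interpolation. The codewords are graphs of linearized polynomials
whose coefficients satisfy one linear equation. A variant of the
construction also recovers the error term of the probabilistic proof.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{F}{or} a prime power $q$ and integers $0\leq k\leq n$,
write $\cG_q(n,k)$ for the \emph{Grassmannian}, whose elements are the
$k$-dimensional subspaces (briefly, \emph{$k$-spaces}) of $\F_q^n$.
Their number is
\[
\qnom{n}{k}=\prod_{i=0}^{k-1}\frac{q^n-q^i}{q^k-q^i},
\]
and the distance between two of them is $d_S(U,V)=2k-2\dim(U\cap V)$.
Subsets of $\cG_q(n,k)$ are called \emph{Grassmannian codes}; Koetter
and Kschischang~\cite{KoKs08} applied them to error correction in
network coding. The largest size of a code with minimum distance at
least $d$ is denoted by $\cA_q(n,d,k)$.

Throughout the paper $0\leq\delta\leq k$, and we put
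\[
t=k-\delta,\qquad \ell=\qnom{k}{t},\qquad
B(n)=\frac{1}{\ell}\qnom{n}{t}.
\]
A code has minimum distance at least $2\delta+2$ exactly when no two
codewords have a $t$-space in common. A codeword contains $\ell$
$t$-spaces, which gives the \emph{packing bound}
$\cA_q(n,2\delta+2,k)\leq B(n)$. Our purpose is to give a simple proof
of the following theorem of Blackburn and Etzion~\cite{BlEt12}.

\begin{theorem}
\label{thm:packing}
For every prime power $q$ and all integers $0\leq\delta\leq k$,
\[
\lim_{n\to\infty}\frac{\cA_q(n,2\delta+2,k)}{B(n)}=1.
\]
\end{theorem}

Blackburn and Etzion view a code as a matching in a hypergraph and
apply a theorem of Vu~\cite{Vu}. For the limit alone, one may use
instead the Frankl--R\"odl--Pippenger theorem (see~\cite{FrRo85} and
\cite[Section~4.7]{AlSp08}), which also has a proof by branching
processes~\cite{Spe95}. In each case the real work is the analysis of
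a random process, in the tradition of R\"odl's nibble~\cite{Rod85}.
Keevash, Sah and Sawhney~\cite{KSS} later proved the much deeper result
that the packing bound is met exactly for all large $n$ satisfying the
natural divisibility conditions; they too use such a process. The
proof given here involves no probability and no iteration. It also
writes the codes down, as was asked for in~\cite{BlEt12}
and~\cite{Etz13}.

Our plan is to start from \emph{all} the $k$-spaces of a smaller space,
which cover its $t$-spaces evenly but many times, and to lift them to
$\F_q^n$ so that the overlaps disappear. For set systems, lowering the
index of a design to one by lifting it over a finite field is the
\emph{block spreading} method of Wilson~\cite{Wil74}, developed further
by Blanchard~\cite{Bla95}, and the plan is borrowed from there.
Explicit asymptotically optimal packings and coverings of sets were
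found by Kuzjurin~\cite{Kuz00}. The use of graphs of linearized
polynomials as codewords comes from~\cite{KoKs08,SKK08}, which build on
Gabidulin codes~\cite{Gab85}, and coefficients of subspace polynomials
were used to control intersections in~\cite{BEGR16}. What we believe to
be new is a lifting that works for subspaces, given by
equation~\eqref{eq:code} below.

A \emph{$q$-covering design} is a subset of $\cG_q(n,k)$ whose members
between them contain every $t$-space. Its least possible size is
denoted by $\cC_q(n,k,t)$, and counting $t$-spaces gives the
\emph{covering bound} $\cC_q(n,k,t)\geq B(n)$. The second main theorem
of~\cite{BlEt12} follows at once from the first.

\begin{theorem}
\label{thm:covering}
For every prime power $q$ and all integers $0\leq\delta\leq k$,
\[
\lim_{n\to\infty}\frac{\cC_q(n,k,k-\delta)}{B(n)}=1.
\]
\end{theorem}

Section~\ref{sec:main} contains complete proofs of both theorems.
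Section~\ref{sec:error}, which is not needed for them, shows that the
method also yields the rate of convergence that comes out of Vu's
theorem. Section~\ref{sec:comments} closes with some remarks and
questions.

\section{Proofs of the Main Theorems}
\label{sec:main}

If $t=k$, the whole Grassmannian meets both the packing bound and the
covering bound. If $t=0$, a single $k$-space does so. From now on we
assume that $0<t<k$, and we put
\[
h=\ell-1\geq 2.
\]
Subspaces and dimensions are always taken over $\F_q$.

We quote one textbook fact~\cite[Theorem~3.52]{LiNi97}. If $T$ is a
$t$-space in a finite extension field $E$ of $\F_q$, then its
\emph{subspace polynomial} has the form
\[
P_T(x)=\prod_{u\in T}(x-u)=\sum_{i=0}^{t}p_{T,i}\,x^{q^i},
\]
where $p_{T,i}\in E$ and $p_{T,t}=1$.

Let $F$ be a finite extension of $E$, and let $W$ be the set of
polynomials in $F[z]$ of degree less than $h$. A polynomial
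\begin{equation}
\label{eq:f}
f(x)=\sum_{i=0}^{t}f_i\,x^{q^i},\qquad f_0,\ldots,f_t\in W,
\end{equation}
defines an $\F_q$-linear map $E\to W$. If two such polynomials $f$ and
$g$ agree on $T$, then
\begin{equation}
\label{eq:agree}
f-g=yP_T,\qquad\text{where } y=f_t-g_t\in W.
\end{equation}
Indeed, $f-g-yP_T$ has degree less than $q^t$ in $x$, and it has $q^t$
roots in the integral domain $F[z]$.

\begin{proposition}
\label{prop:lift}
Let $m$ and $e$ be integers with $k\leq m\leq e$. Put $Q=q^{ke}$ and
$\lambda=\qnom{m-t}{k-t}$. Then
\[
\cA_q(m+hke,2\delta+2,k)\geq
\left\lfloor\frac{Q}{\lambda}\right\rfloor\qnom{m}{k}Q^{th-1}.
\]
\end{proposition}

\begin{IEEEproof}
Take $E=\F_{q^e}$ and $F=\F_Q$, and let $X$ be an $m$-space in $E$. The
code will lie in $X\times W$, which has dimension $m+hke$. Since
$[F:E]=k>t$, there are $\theta_0,\ldots,\theta_t\in F$ that are linearly
independent over $E$. The elements
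\[
\alpha_T=\sum_{i=0}^{t}\theta_i\,p_{T,i}\in F
\]
are then distinct for distinct $t$-spaces $T\subseteq X$.

\emph{The code.} Let $K_1,\ldots,K_M$ be a list in which every
$k$-space of $X$ occurs $\lfloor Q/\lambda\rfloor$ times. A $t$-space
$T\subseteq X$ lies in $\lambda$ $k$-spaces of $X$, so $T\subseteq K_j$
for at most $Q$ indices $j$. Give these indices distinct \emph{labels}
$c_{j,T}\in F$. Each $K_j$ contains $h+1$ $t$-spaces, so by
interpolation there is a polynomial $c_j\in F[z]$ of degree at most $h$
with $c_j(\alpha_T)=c_{j,T}$ for all $t$-spaces $T\subseteq K_j$. The
codewords are the $k$-spaces
\[
V(j,f)=\{(x,f(x)):x\in K_j\},
\]
where $1\leq j\leq M$ and $f$ is a polynomial~\eqref{eq:f} such that
\begin{equation}
\label{eq:code}
\sum_{i=0}^{t}\theta_i f_i-zf_t=c_j .
\end{equation}

\emph{Its distance.} Suppose that the codewords $V(j,f)$ and $V(j',g)$
share a $t$-space. Its projection to $X$ is a $t$-space
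$T\subseteq K_j\cap K_{j'}$ on which $f$ and $g$ agree, so $f-g=yP_T$
by~\eqref{eq:agree}. Subtracting the equations~\eqref{eq:code} for $f$
and $g$ gives
\[
(\alpha_T-z)\,y=c_j-c_{j'}.
\]
Setting $z=\alpha_T$ shows that $c_{j,T}=c_{j',T}$, and so $j=j'$. The
right hand side is now zero, whence $y=0$ and $f=g$. Thus different
pairs $(j,f)$ give different codewords, at distance at least
$2\delta+2$.

\emph{Its size.} The left hand side of~\eqref{eq:code} is an $F$-linear
map from $W^{t+1}$ to the polynomials of degree at most $h$. It is
onto: choose $f_t$ to obtain the coefficient of $z^h$, and then $f_0$
to obtain the others. So for each of the
$M=\lfloor Q/\lambda\rfloor\qnom{m}{k}$ indices $j$ there are
$Q^{(t+1)h-(h+1)}=Q^{th-1}$ solutions $f$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:packing}]
Given $n$, put $e=\lceil n/(hk+1)\rceil$ and $m=n-hke$. Then
$e-hk\leq m\leq e$. So $m\to\infty$ with $n$, and
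Proposition~\ref{prop:lift} applies when $n$ is large. We have
$Q^h=q^{n-m}$ and $\lambda\leq q^{m(k-t)}\leq q^{-m}Q$, and double
counting gives $\ell\qnom{m}{k}=\lambda\qnom{m}{t}$. Therefore
\begin{align}
\frac{\cA_q(n,2\delta+2,k)}{B(n)}
&\geq\frac{\lambda}{Q}\left\lfloor\frac{Q}{\lambda}\right\rfloor
 \frac{q^{t(n-m)}\qnom{m}{t}}{\qnom{n}{t}}\notag\\
&\geq(1-q^{-m})\prod_{i=0}^{t-1}\frac{1-q^{i-m}}{1-q^{i-n}}.
\label{eq:ratio}
\end{align}
The last expression tends to $1$, and the packing bound completes the
proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:covering}]
This step is the same as in~\cite{BlEt12}. A code of minimum distance
at least $2\delta+2$ and size $(1-\varepsilon)B(n)$ misses exactly
$\varepsilon\ell B(n)$ of the $t$-spaces. Adding a $k$-space through
each of them shows that
\begin{equation}
\label{eq:cover}
B(n)\leq\cC_q(n,k,t)\leq(1+h\varepsilon)B(n).
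\end{equation}
By Theorem~\ref{thm:packing}, we may take $\varepsilon\to0$ as
$n\to\infty$.
\end{IEEEproof}

\section{The Error Term}
\label{sec:error}

The relative error in~\eqref{eq:ratio} is $O(q^{-n/(hk+1)})$. The
theorems of~\cite{BlEt12} are stated without an error term, but the
hypergraph argument there, which is applied for $k\geq3$, gives the
following sharper estimate. We prove it by elementary means too.

\begin{theorem}
\label{thm:error}
Fix a prime power $q$ and integers $0<\delta<k$. There is a constant
$\beta$ such that $\cA_q(n,2\delta+2,k)$ and $\cC_q(n,k,k-\delta)$ are
both
\[
\bigl(1+O(n^{\beta}q^{-n/(\ell-1)})\bigr)B(n).
\]
\end{theorem}

We need a form of the lifting in which $X$ is allowed to be larger than
the field of labels.

\begin{proposition}
\label{prop:lift2}
Let $Q=q^{ks}$, where $s\geq t$ is an integer. Let $K_1,\ldots,K_M$ be
a list of $k$-spaces in an $m$-dimensional space $X$. Suppose that each
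$t$-space lies in at most $Q$ entries of the list, and that at most
$Q/\ell$ distinct subspaces occur among these entries. Then
\[
\cA_q(m+hks,2\delta+2,k)\geq MQ^{th-1}.
\]
\end{proposition}

\begin{IEEEproof}
Take $E=\F_{q^k}$ and $F=\F_Q$, define $W$ as before, and let
$\theta_1,\ldots,\theta_t\in F$ be linearly independent over $E$. The
letters $R$, $S$, $T$ will denote $t$-spaces of $X$. Each $T$ shares an
entry of the list with at most $hQ/\ell<Q$ other $t$-spaces. So we can
greedily choose elements $\alpha_T\in F$ that are distinct within each
$K_j$. For each $T$, give the indices $j$ with $T\subseteq K_j$
distinct labels $c_{j,T}\in F$, and fix a basis
$b_{T,1},\ldots,b_{T,t}$ of $T$. If $f$ is a map to $W$ whose domain
contains $T$, put
\[
\phi_T(f)=\sum_{i=1}^{t}\theta_i f(b_{T,i})\Big|_{z=\alpha_T}.
\]

Fix $j$, and identify $K_j$ with $E$ by an $\F_q$-linear isomorphism.
The polynomials~\eqref{eq:f} now define maps $K_j\to W$. We take as
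codewords the graphs $V(j,f)$ of those that satisfy
\begin{equation}
\label{eq:code2}
\phi_T(f)=c_{j,T}\qquad\text{for all }T\subseteq K_j.
\end{equation}
For $S,T\subseteq K_j$ and $y\in W$ we have
\begin{equation}
\label{eq:phi}
\phi_S(yP_T)=y(\alpha_S)\sum_{i=1}^{t}\theta_iP_T(b_{S,i}).
\end{equation}
The values $P_T(b_{S,i})$ lie in $E$, so the sum vanishes if and only
if they all do, that is, if and only if $S=T$.

Given $S\subseteq K_j$, choose another $T\subseteq K_j$, and let
$y\in W$ be the product of $z-\alpha_R$ over the remaining $h-1$ spaces
$R\subseteq K_j$. By~\eqref{eq:phi}, exactly one of the $\ell$
functionals in~\eqref{eq:code2} is nonzero at $yP_T$, namely $\phi_S$.
These functionals are therefore linearly independent over $F$,
and~\eqref{eq:code2} has $Q^{(t+1)h-\ell}=Q^{th-1}$ solutions.

Suppose that the codewords $V(j,f)$ and $V(j',g)$ share a $t$-space,
with projection $T\subseteq K_j\cap K_{j'}$. The two maps agree on $T$,
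so $c_{j,T}=\phi_T(f)=\phi_T(g)=c_{j',T}$ and $j=j'$.
By~\eqref{eq:agree}, $f-g=yP_T$ with $y\in W$. Now~\eqref{eq:code2}
and~\eqref{eq:phi} give $y(\alpha_S)=0$ for the $h$ spaces
$S\subseteq K_j$ other than $T$. Hence $y=0$ and $f=g$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:error}]
Put $\mu=\prod_{i=0}^{t-1}(q^k-q^i)$, so that $\mu\geq3$ and
$B(n)\leq q^{nt}/\mu$. For $n\geq k$, define $\eta(n)\in[0,1]$ by
\[
\cA_q(n,2\delta+2,k)=(1-\eta(n))\,q^{nt}/\mu.
\]
By the packing bound and~\eqref{eq:cover}, it is enough to prove that
$\eta(n)=O(n^\beta q^{-n/h})$.

Let $m\geq k$, and fix a $k$-space $K$ in $X=\F_{q^m}$. Let $\cD$ be
the list of images $g(K)$, where $g$ runs over those polynomials
$\sum_{i<t}g_ix^{q^i}$ with $g_i\in X$ that are injective on $K$. (A
family of this kind underlies the template in~\cite[Section~2.1]{KSS}.)
A nonzero element of $K$ is a root of a proportion $q^{-m}$ of all
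$q^{mt}$ polynomials of this shape, so $\cD$ has at least
$(1-q^{k-m})q^{mt}$ entries. A $t$-space $T$ lies in at most $\mu$ of
them. Indeed, if $T\subseteq g(K)$, then a fixed ordered basis of $T$
is the image of one of the $\mu$ independent $t$-tuples in $K$. This
tuple determines $g$ at $q^t$ points, and so determines $g$.

Let $Q=q^{ks}\geq(\mu+1)\ell$ with $s\geq t$, and write $Q=a\mu+b$ with
$0\leq b<\mu$. Form a list from $a$ copies of $\cD$ and $b$ copies of
a largest code in $X$ of minimum distance at least $2\delta+2$. Each
$t$-space lies in at most $Q$ entries, at most $\mu+1$ of them
distinct, and the length of the list is
\[
M\geq\bigl(Q-Qq^{k-m}-\mu\,\eta(m)\bigr)\,q^{mt}/\mu .
\]
For $n=m+hks$, Proposition~\ref{prop:lift2} therefore gives
\begin{equation}
\label{eq:recursion}
\eta(n)\leq q^{k-m}+\mu\,\eta(m)/Q.
\end{equation}

Given $n$, let $s$ be the largest integer for which
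$m=n-hks\geq n/h$. Since $h\geq2$, there is a constant $n_0$ such that
for $n\geq n_0$ the conditions above on $m$ and $s$ hold, and
$m\leq 2n/3$. Put $u(n)=q^{n/h}\eta(n)$. As $Q=q^{(n-m)/h}$,
inequality~\eqref{eq:recursion} implies that
\[
u(n)\leq q^k+\mu\,u(m).
\]
At most $\log_{3/2}n$ applications of this inequality bring the
argument below $n_0$, where $u$ is bounded. Hence $u(n)=O(n^\beta)$
with $\beta=\log_{3/2}\mu$.
\end{IEEEproof}

\section{Explicit Codes and Research Directions}
\label{sec:comments}

The construction in Section~\ref{sec:main} requires no search once the
fields and their bases are given. The labels at $T$ may be assigned by
matching the indices $j$ with the elements of $F$ in any fixed order.
The codewords over $K_j$ then come from one interpolation and the
linear equation~\eqref{eq:code}.

The estimate~\eqref{eq:ratio} has no hidden constants. It holds
whenever $m\geq k$, and its right hand side is at least $1-q^{t-m}$.
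Since $m-k\geq n/(k\ell)-k\ell$, it follows, using~\eqref{eq:cover},
that Theorems~\ref{thm:packing} and~\ref{thm:covering} remain true when
the parameters vary with $n$ subject to $k\ell=o(\sqrt n)$. As
$\ell\leq q^{k\delta}$, for fixed $q$ and $\delta\geq1$ this allows
$k\leq c\log_q n$ for any constant $c<1/(2\delta)$. Blackburn and
Etzion anticipated that slowly growing $k$ could be reached by
probabilistic methods.

The lifting spends one coordinate over $F$ on all but one of the
$t$-spaces of a codeword. For this reason it is of little use for small
$n$, and it says nothing about the case, raised in~\cite{BlEt12}, in
which $k$ is proportional to $n$. Could an algebraic choice of labels
make the degrees of the polynomials $c_j$ much smaller than $\ell$?

\end{document}
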